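\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof of limit theorems for $GL_d(\R)$]
{A short proof of limit theorems for the left random walk on $GL_d(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuny, Dedecker and Jan established the Marcinkiewicz-Zygmund strong law, the
functional CLT and almost sure invariance principles with rates for products of
independent invertible matrices under polynomial moment conditions. We give a
short proof of their theorem. It rests on one inequality of Foster-Lyapunov type
for the distance between two trajectories in the projective space, and it uses
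no limit theorem for stationary sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $G:=GL_d(\R)$, $d\ge2$. Take independent
and identically distributed (iid) matrices $(Y_n)_{n\ge1}$ of law $\mu$, and set
$A_0:=\mathrm{Id}$ and $A_n:=Y_n\cdots Y_1$. The euclidean norm and its operator
norm are both written $\|\cdot\|$, and $N(g):=\max(\|g\|,\|g^{-1}\|)$. The
measure $\mu$ is said to have a moment of order $p$ when $\log N\in L^p(\mu)$.
With a moment of order $1$, Furstenberg and Kesten \cite{FK} showed that
$n^{-1}\log\|A_n\|$ tends almost surely to a constant $\lambda$. This note is
about the fluctuations of $\log\|A_nu\|$ around $n\lambda$, for a given vector
$u\ne0$.

\smallskip

For strongly irreducible and proximal measures, the Central Limit Theorem (CLT)
was proved by Le Page \cite{Lepage} under an exponential moment, by Jan
\cite{Jan} under a moment of order $p>2$, and by Benoist and Quint \cite{BQ}
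for $p=2$. Cuny, Dedecker and Jan \cite{CDJ} then described the fluctuations for
every $p\in[1,4]$. Their main result is Theorem \ref{main} below.

Their proof has four stages. A theorem on complete convergence for martingales
gives the decay of coupling coefficients, for the increments of
$\log\|A_nu\|$ and for their pairwise products. This decay is used to estimate
the conditional variances of the partial sums. Limit theorems for stationary
sequences under projective conditions are then applied. Finally the conclusions
are transferred from the stationary chain to a given starting point.

\smallskip

Much of the later work starts from the same coupling estimates. Cuny, Dedecker
and Merlev\`ede extended them to other cocycles \cite{CDM21}. They also combined
them with an adaptation of the method of Berkes, Liu and Wu \cite{BLW} to reach
the better rate $o(n^{1/p})$ in the strong invariance principle, for all $p>2$
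\cite{CDM18}. The same estimates enter the recent Berry-Esseen theorem of Cai,
Shao, Xiao and Zhang \cite{CSXZ}. By a different route, the pivoting technique,
P\'eneau \cite{Peneau} obtained exponential contraction with no moment
assumption at all.

\smallskip

Our aim is to prove Theorem \ref{main} with much less. We never estimate the
distance between two trajectories at a fixed time. If ${\rm e}^{-D_k}$ is that
distance at time $k$, we show directly, by Taylor's formula and a telescoping
sum, that
\begin{equation}\label{key-intro}
\sum_{k\ge0}\E\big((t+D_k)^{-p}\big)\le C\,(t+D_0)^{1-p}
\qquad\text{for every } t\ge1\,.
\end{equation}
The free parameter $t$ is what makes this sufficient. Taking $t=1+\log N(g)$ and
integrating in $g$ solves the Poisson equation, with a modulus of continuity,
and with no loss of moments. The conditional variance of the resulting
martingale is then a single regular function on the projective space. Its
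ergodic sums are controlled by \eqref{key-intro} again, and Skorokhod's
embedding concludes. All the estimates are uniform in the starting point, so
there is nothing to transfer.

\smallskip

The general plan, a martingale approximation in the manner of Gordin
\cite{Gordin} obtained by comparing two trajectories, is that of \cite{Jan} and
\cite{CDJ}. Negative powers are classical Lyapunov functions for transient
processes, see \cite{MPW}. Our contribution is their use in the form
\eqref{key-intro}, which we have not seen in this problem, and the shortcut that
it allows. Other borrowed ideas are credited where they occur.

\smallskip

The theorem is stated in Section \ref{Sec:Results}. Section \ref{Sec:cocycle}
draws the consequences of \eqref{key-intro}, and Section \ref{Sec:general}
states two elementary probabilistic results. The theorem is deduced in Section
\ref{Sec:proof}, and the remaining proofs are in Section \ref{Sec:inter}.
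Section \ref{Sec:ext} deals with $\log\|A_n\|$.

\section{Results}\label{Sec:Results}

Throughout, $\mu$ has a moment of order $1$, and the closed semi-group
$\Gamma_\mu$ generated by its support has two properties. It is
\emph{strongly irreducible}: it preserves no finite union of nonzero proper
subspaces. It is \emph{proximal}: one of its elements has a simple eigenvalue
which exceeds all the others in modulus.

\smallskip

Let $X$ be the space of lines of $\R^d$, on which $G$ acts. If $u$ and $w$ are
unit vectors spanning $x$ and $y$, put
$$
\rho(g,x):=\log\|gu\|\,,\qquad D(x,y):=-\log\|u\wedge w\|\in[0,\infty]\,.
$$
Thus ${\rm e}^{-D}$ is the usual metric on $X$, the sine of the angle. The left
random walk started at $x$ is the Markov chain $(A_nx)_{n\ge0}$, with transition
operator $Pf(x):=\int_Gf(gx)\,\mu(dg)$. We study
$$
S_{n,x}:=\log\|A_nu\|=\sum_{k=1}^n\rho(Y_k,A_{k-1}x)\,.
$$
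Let $h(x):=\int_G\rho(g,x)\,\mu(dg)$. Let $B_{n,x}\in C([0,1])$ be the polygonal
line with vertices $\big(k/n,\,n^{-1/2}(S_{k,x}-k\lambda)\big)$, $0\le k\le n$.

\smallskip

We need only two classical facts on random matrices. Both hold under a moment of
order $1$, and both are also the starting point of \cite{CDJ}.
\begin{itemize}
\item[(F1)] There is a unique $P$-invariant probability $\nu$ on $X$. One has
$\nu(h)=\lambda$, and $S_{n,x}/n\to\lambda$ a.s.\ for every $x\in X$
\cite[Theorem III.3.1 and Corollary III.3.4]{BL}.
\item[(F2)] There are $m\ge1$ and $\gamma>0$ such that
$\E\big(D(A_mx,A_my)\big)\ge D(x,y)+\gamma$ for all $x\ne y$
\cite[Proposition III.6.4 $(ii)$]{BL}.
\end{itemize}
Fact (F2) expresses the simplicity of the first Lyapunov exponent, due to
Guivarc'h and Raugi \cite{GR}.

\begin{theo}[Cuny, Dedecker and Jan \cite{CDJ}]\label{main}
Let $\mu$ be strongly irreducible and proximal, with a moment of order $p$.
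\begin{itemize}
\item[$(i)$] If $1\le p<2$, then $S_{n,x}-n\lambda=o(n^{1/p})$ a.s., for every
$x\in X$.
\item[$(ii)$] If $p=2$, then
$n^{-1}\int_X\E\big((S_{n,x}-n\lambda)^2\big)\nu(dx)$ has a finite limit
$\sigma^2$. For every bounded continuous $\varphi:C([0,1])\to\R$,
$$
\lim_{n\to\infty}\,\sup_{x\in X}
\big|\E(\varphi(B_{n,x}))-\E(\varphi(\sigma W))\big|=0\,,
$$
where $W$ is a standard Brownian motion.
\item[$(iii)$] If $2\le p<4$ and $x\in X$, then $(S_{n,x})_{n\ge1}$ can be
realized on a probability space that carries iid variables $(Z_i)_{i\ge1}$ of
law $\mathcal N(0,\sigma^2)$ for which
$$
S_{n,x}-n\lambda-\sum_{i=1}^nZ_i=o(r_n)\quad\text{a.s.}
$$
Here $r_n=\sqrt{n\log\log n}$ for $p=2$, and $r_n=n^{1/p}\sqrt{\log n}$ for
$2<p<4$.
\item[$(iv)$] If $p=4$, the statement of $(iii)$ holds with the error term
$O\big(n^{1/4}\sqrt{\log n}\,(\log\log n)^{1/4}\big)$.
\end{itemize}
\end{theo}

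\noindent{\bf Remark.} Besides (F1), (F2) and textbook facts on martingales, the
proof uses Skorokhod's embedding of one random variable and the size of Brownian
increments. Both are recalled when needed. We do not recover the sharper rate of
\cite{CDM18}, and we do not consider the separate result of \cite{CDJ} on
Wasserstein distances.

\section{Auxiliary results on the cocycle}\label{Sec:cocycle}

From now on $\mu$ has a moment of order $p>1$, and $C$ denotes constants that
depend only on $\mu$ and $p$. Set $\ell(g):=1+\log N(g)$ and
$\ell_k:=\ell(Y_k)$, so that
$$
\ell\ge1\,,\qquad \ell\in L^p(\mu)\,,\qquad |\rho(g,x)|\le\ell(g)\,.
$$
For a bounded Borel function $f$ on $X$, define
$$
\omega_f(j):=\sup_{D(x,y)\ge j}|f(x)-f(y)|\,,\qquad
H_f(n):=\max_{1\le r\le n}\Big\|\sum_{k=0}^{r-1}P^kf\Big\|_\infty\,.
$$
Since $X$ is compact, $f$ is continuous if and only if $\omega_f(j)\to0$.

\begin{prop}\label{prop-H}
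If $\nu(f)=0$, then $H_f(n)\le C\sum_{j=0}^{n-1}\omega_f(j)$ for all $n\ge1$.
\end{prop}

\begin{prop}\label{prop-poisson}
Assume that $p\ge2$. There is a continuous function $\psi$ on $X$ such that
$$
\eta(g,x):=\rho(g,x)-\lambda+\psi(gx)-\psi(x)
$$
satisfies $\int_G\eta(g,x)\,\mu(dg)=0$ for every $x$. Moreover, the function
$v(x):=\int_G\eta(g,x)^2\mu(dg)$ is continuous, and
$\omega_v(j)\le C(1+j)^{2-p}$.
\end{prop}

\noindent{\bf Remark.} The existence of $\psi$ for $p=2$ was first obtained in
\cite{BQ}, through the regularity of the stationary measure. For $2<p\le3$, a
modulus of continuity like the one found below for $\psi$ appears in
\cite{CSXZ}, which relies on the estimates of \cite{CDJ}.

\medskip

Both propositions come from two lemmas. The first is deterministic, and is a
variant of \cite[Lemma 17]{Jan} and \cite[Lemma 5]{CDJ}.

\begin{lem}\label{lem-reg}
Let $g\in G$ and $x\ne y$. With $\ell=\ell(g)$ and $D=D(x,y)$,
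\begin{gather}
\label{jump}|D(gx,gy)-D|\le4\ell\,,\\
\label{reg}|\rho(g,x)-\rho(g,y)|\le C\,\ell\,\Big(\frac{\ell}{\ell+D}\Big)^p\,.
\end{gather}
\end{lem}

\noindent{\bf Proof.} Choose unit vectors $u,w$ spanning $x,y$ with
$\langle u,w\rangle\ge0$. We have $\|gu\wedge gw\|\le N(g)^2\|u\wedge w\|$ and
$\|gu\|,\|gw\|\ge1/N(g)$, whence $D(gx,gy)\ge D-4\ell$. The same inequality for
$g^{-1}$ completes \eqref{jump}.

Next, $\|u-w\|\le\sqrt2\,{\rm e}^{-D}$ and
$\|gu\|/\|gw\|\le1+N(g)^2\|u-w\|$. By symmetry,
$$
|\rho(g,x)-\rho(g,y)|\le\min\big(2\ell,\ \sqrt2\,{\rm e}^{2\ell-D}\big)\,.
$$
If $D\le4\ell$, the first bound gives \eqref{reg}. If $D>4\ell$, the second is
at most $\sqrt2\,{\rm e}^{-D/2}\le C(2D)^{-p}\le C(\ell+D)^{-p}$.
\hfill$\square$

\medskip

The second lemma is the main estimate. It says that the sum below is no larger,
up to a constant, than if $D_k$ grew at constant speed. It is proved in
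Section \ref{Sec:inter}.

\begin{lem}\label{lem-key}
Let $x\ne y$ and $D_k:=D(A_kx,A_ky)$. For every $t\ge1$,
$$
\sum_{k\ge0}\E\big((t+D_k)^{-p}\big)\le C\,(t+D_0)^{1-p}\,.
$$
\end{lem}

\noindent{\bf Proof of Proposition \ref{prop-H}.} For $j\ge1$, Lemma
\ref{lem-key} with $t=j$ gives
$$
\sum_{k\ge0}\P(D_k<j)\le(2j)^p\sum_{k\ge0}\E\big((j+D_k)^{-p}\big)\le Cj\,.
$$
Since $\omega:=\omega_f$ is non increasing,
$$
|f(A_kx)-f(A_ky)|\le\omega(n)+\sum_{j=1}^n\big(\omega(j-1)-\omega(j)\big)
{\bf 1}_{\{D_k<j\}}\,.
$$
Take expectations and sum over $k<n$. We obtain
$$
\sum_{k=0}^{n-1}|P^kf(x)-P^kf(y)|
\le C\Big(n\,\omega(n)+\sum_{j=1}^nj\big(\omega(j-1)-\omega(j)\big)\Big)
=C\sum_{j=0}^{n-1}\omega(j)\,.
$$
It remains to integrate in $y$ with respect to $\nu$, using $\nu(P^kf)=0$.
\hfill$\square$

\medskip

\noindent{\bf Proof of Proposition \ref{prop-poisson}.} Let $x\ne y$ and
$D=D(x,y)$. Apply \eqref{reg}, condition on $Y_{k+1}=g$, which is independent of
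$A_k$, and use Lemma \ref{lem-key} with $t=\ell(g)$. This gives
\begin{multline}\label{coupling}
\sum_{k\ge0}\E\big|\rho(Y_{k+1},A_kx)-\rho(Y_{k+1},A_ky)\big|
\le C\int_G\ell(g)^{p+1}\sum_{k\ge0}\E\big((\ell(g)+D_k)^{-p}\big)\,\mu(dg)\\
\le C\int_G\ell^2\Big(\frac{\ell}{\ell+D}\Big)^{p-1}d\mu=:\kappa(D)\,.
\end{multline}
By dominated convergence, $\kappa(D)\to0$ as $D\to\infty$. Also
$\kappa(D)\le C(1+D)^{2-p}$, because the $(p-1)$-th power in the integral is at
most $(\ell/(1+D))^{p-2}$.

Now $P^kh(x)=\E(\rho(Y_{k+1},A_kx))$ and $\nu(P^kh)=\lambda$. Integrating
\eqref{coupling} in $y$, we get $\sum_k|P^kh(x)-\lambda|\le\kappa(0)$. Hence
$\psi:=\sum_{k\ge0}(P^kh-\lambda)$ is well defined, and
$\psi-P\psi=h-\lambda$, which is the required centering of $\eta$. By
\eqref{coupling} again, $|\psi(x)-\psi(y)|\le\kappa(D)$, so $\psi$ is continuous.
Then $|\eta(g,x)|\le C\ell(g)$, and $v$ is continuous by dominated convergence.

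Finally, \eqref{jump} implies $1+D\le5\ell(g)\,(1+D(gx,gy))$. Together with
\eqref{reg} and the bound on $\kappa$, this yields
$$
|\eta(g,x)-\eta(g,y)|\le C\,\ell(g)^{p-1}(1+D)^{2-p}\,.
$$
Multiply by $|\eta(g,x)+\eta(g,y)|\le C\ell(g)$ and integrate in $g$ to obtain
the bound on $\omega_v$. \hfill$\square$

\section{General results for Markov chains and martingales}\label{Sec:general}

The two results of this section have nothing to do with matrices. They are of a
known type, and we prove in Section \ref{Sec:inter} the simple versions that
suffice here. Let $\F_k:=\sigma(Y_1,\dots,Y_k)$, with $\F_0$ trivial.

\begin{prop}\label{prop-sums}
Let $f$ be a bounded Borel function on $X$, let $x\in X$, and put
$\Sigma_n:=\sum_{k=0}^{n-1}f(A_kx)$.
\begin{itemize}
\item[$(i)$] If $H_f(n)=o(n)$, then $\Sigma_n=o(n)$ a.s., and
$n^{-1}\max_{k\le n}|\Sigma_k|\to0$ in probability, uniformly in $x$.
\item[$(ii)$] If $H_f(n)=O(n^a)$ with $a>1/2$, then
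$\Sigma_n=O(n^a\sqrt{\log\log n})$ a.s.
\item[$(iii)$] If $H_f$ is bounded, then $\Sigma_n=O(\sqrt{n\log\log n})$ a.s.
\end{itemize}
\end{prop}

\begin{prop}\label{prop-mart}
Let $M_n=\xi_1+\dots+\xi_n$ be a centered $(\F_n)$-martingale such that
$|\xi_k|\le K\ell_k$ for some constant $K$.
\begin{itemize}
\item[$(i)$] If $1<p<2$, then $M_n=o(n^{1/p})$ a.s.
\item[$(ii)$] If $2\le p\le4$, let $V_n:=\sum_{k=1}^n\E(\xi_k^2|\F_{k-1})$. The
sequence $(Y_k)$ can be realized together with a standard Brownian motion $W$
and random times $T_n\ge0$ so that, almost surely,
$$
M_n-W(T_n)=o(n^{1/p})\,,\qquad
T_n-V_n=\begin{cases}o(n^{2/p})&\text{if }p<4\,,\\
O(\sqrt{n\log\log n})&\text{if }p=4\,.\end{cases}
$$
For $p=2$ one has in addition
$$
\E\Big(\max_{k\le n}|M_k-W(T_k)|\Big)\le\varepsilon_n\sqrt n\,,\qquad
\E\Big(\max_{k\le n}|T_k-V_k|\Big)\le\varepsilon_nn\,,
$$
where the sequence $\varepsilon_n\to0$ depends only on $K$ and $\mu$.
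\end{itemize}
\end{prop}

\noindent{\bf Remark.} Proposition \ref{prop-sums} is proved by a dyadic
decomposition of the kind used by Peligrad, Utev and Wu \cite{PU,PUW}. The proof
of Proposition \ref{prop-mart} follows Strassen's method of truncation and
embedding \cite{Strassen}; see also Shao \cite{Shao}.

\section{Proof of Theorem \ref{main}}\label{Sec:proof}

\subsection{Proof of $(i)$}
The case $p=1$ is part of (F1). For $1<p<2$, write
$$
S_{n,x}-n\lambda=\sum_{k=1}^n\big(\rho(Y_k,A_{k-1}x)-h(A_{k-1}x)\big)
+\sum_{k=0}^{n-1}(h-\lambda)(A_kx)\,.
$$
The first sum is $o(n^{1/p})$ a.s.\ by Proposition \ref{prop-mart} $(i)$. In
\eqref{reg} the exponent $p$ may be lowered to $p-1$, and integrating in $g$
then gives $\omega_h(j)\le C(1+j)^{1-p}$. So $H_{h-\lambda}(n)=O(n^{2-p})$ by
Proposition \ref{prop-H}. Since $p+1/p>2$, we can choose $a$ with
$\max(1/2,2-p)<a<1/p$. Proposition \ref{prop-sums} $(ii)$ shows that the second
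sum is $o(n^{1/p})$ a.s. \hfill$\square$

\subsection{Proof of $(iii)$ and $(iv)$}
Let $2\le p\le4$, and set $\sigma^2:=\nu(v)$. By Proposition
\ref{prop-poisson}, $M_n:=\sum_{k=1}^n\eta(Y_k,A_{k-1}x)$ is a martingale as in
Proposition \ref{prop-mart}, with $K$ independent of $x$, and
\begin{equation}\label{decomp}
|S_{n,x}-n\lambda-M_n|\le2\|\psi\|_\infty\,,\qquad
V_n-n\sigma^2=\sum_{k=0}^{n-1}f(A_kx)\,,\quad\text{where } f:=v-\sigma^2\,.
\end{equation}
Propositions \ref{prop-H} and \ref{prop-poisson} give the following bounds.
\begin{itemize}
\item If $p=2$, then $H_f(n)=o(n)$.
\item If $2<p<4$, then $H_f(n)=O(n^a)$ for any $a$ with
$\max(1/2,3-p)<a<2/p$. Such an $a$ exists because $(p-1)(p-2)>0$.
\item If $p=4$, then $H_f$ is bounded.
\end{itemize}
Combining Propositions \ref{prop-sums} and \ref{prop-mart} $(ii)$, we find that
almost surely
\begin{equation}\label{clock}
S_{n,x}-n\lambda-W(T_n)=o(n^{1/p})\,,\qquad
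T_n-n\sigma^2=\begin{cases}o(n^{2/p})&\text{if }p<4\,,\\
O(\sqrt{n\log\log n})&\text{if }p=4\,.\end{cases}
\end{equation}

We now use the classical bound on Brownian increments
\cite[Theorem 1.2.1]{CR}. Suppose that, for large $t$, $0<b(t)\le t$ and both
$b(t)$ and $t/b(t)$ are non decreasing. Then almost surely, for $t$ large,
$$
\sup_{s,s'\le t,\ |s-s'|\le b(t)}|W(s)-W(s')|
\le3\sqrt{b(t)\big(\log(t/b(t))+\log\log t\big)}\,.
$$
Take $t=(\sigma^2+1)n$. For every integer $j\ge1$, apply this with
$b(t)=t^{2/p}/j$ if $p<4$, and with $b(t)=j\sqrt{t\log\log t}$ if $p=4$. By
\eqref{clock}, $W(T_n)-W(n\sigma^2)$ is almost surely $o(r_n)$ in the first
case, and $O\big(n^{1/4}\sqrt{\log n}\,(\log\log n)^{1/4}\big)$ in the second.
Items $(iii)$ and $(iv)$ follow, with $Z_i:=W(i\sigma^2)-W((i-1)\sigma^2)$.
\hfill$\square$

\subsection{Proof of $(ii)$}
Keep the same notations, with $p=2$. The invariance of $\nu$ gives
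$\int_X\E(M_n^2)\,\nu(dx)=n\sigma^2$. With \eqref{decomp}, this proves the first
assertion and identifies the limit as $\nu(v)$.

By \eqref{decomp}, Proposition \ref{prop-sums} $(i)$ and the last part of
Proposition \ref{prop-mart}, the variables
$$
n^{-1/2}\max_{k\le n}|S_{k,x}-k\lambda-W(T_k)|\qquad\text{and}\qquad
n^{-1}\max_{k\le n}|T_k-k\sigma^2|
$$
tend to $0$ in probability, uniformly in $x$. The process
$W_n(s):=n^{-1/2}W(ns)$ is a standard Brownian motion, so its modulus of
continuity on $[0,\sigma^2+1]$ has a law independent of $n$ and $x$. Hence
$\sup_{s\le1}|B_{n,x}(s)-W_n(\sigma^2s)|\to0$ in probability, uniformly in $x$.
Therefore $B_{n,x_n}$ converges in law to $\sigma W$ for every sequence $(x_n)$
in $X$, which is the second assertion. \hfill$\square$

\section{Proofs of the intermediate results}\label{Sec:inter}

\subsection{Proof of Lemma \ref{lem-key}}
Let $m$ and $\gamma$ be as in (F2), and let
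$\Lambda:=4(\ell_1+\dots+\ell_m)\in L^p$. Put $s:=t+D_0$ and $\Delta:=D_m-D_0$.
Then $\E(\Delta)\ge\gamma$, $s+\Delta\ge1$, and $|\Delta|\le\Lambda$ by
\eqref{jump}. Consider
$$
R:=s^p\big((s+\Delta)^{1-p}-s^{1-p}\big)+(p-1)\Delta\,.
$$
Use Taylor's formula when $\Lambda\le s/2$, and $(s+\Delta)^{1-p}\le1$
otherwise. This gives
$$
R\le C\,\frac{\Lambda^2}{s}\,{\bf 1}_{\{\Lambda\le s/2\}}
+C\,\Lambda^p\,{\bf 1}_{\{\Lambda>s/2\}}\,.
$$
The right-hand side depends on $t,x,y$ only through $s$. It is dominated by
$C\Lambda^p$ and tends to $0$ as $s\to\infty$. So there is $t_0\ge1$ such that
$\E(R)\le c:=(p-1)\gamma/2$ whenever $s\ge t_0$. Consequently, for $t\ge t_0$
and all $x\ne y$,
$$
\E\big((t+D_m)^{1-p}\big)\le(t+D_0)^{1-p}-c\,(t+D_0)^{-p}\,.
$$
Apply this to the pair $(A_kx,A_ky)$, conditionally on $\F_k$. With
$u_k:=\E((t+D_k)^{1-p})$, we get $c\,\E((t+D_k)^{-p})\le u_k-u_{k+m}$. Summing
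over $k$,
$$
c\sum_{k\ge0}\E\big((t+D_k)^{-p}\big)\le u_0+\dots+u_{m-1}\,.
$$
For $k<m$ we have $t+D_0\le(1+\Lambda)(t+D_k)$, so that
$u_k\le\E((1+\Lambda)^{p-1})\,(t+D_0)^{1-p}$. This proves the lemma for
$t\ge t_0$. The case $1\le t<t_0$ follows from the case $t=t_0$, since then
$t+D_k\le t_0+D_k\le t_0(t+D_k)$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop-sums}}
Write $H=H_f$ and fix $J\ge2$. For $0\le j\le J$, cut $\{0,\dots,2^J-1\}$ into
consecutive blocks of length $2^j$, and let $k_j$ be the first point of the
block containing $k$. For $n\le2^J$, set
$$
\Sigma_n^{j}:=\sum_{k=0}^{n-1}\E\big(f(A_kx)\,|\,\F_{k_j}\big)
=\sum_{k=0}^{n-1}P^{k-k_j}f(A_{k_j}x)\,,
$$
so that $\Sigma_n^0=\Sigma_n$. A block, or an initial segment of a block,
contributes at most $H(2^j)$ in absolute value to this sum. In particular
$|\Sigma_n^j|\le2^{J-j}H(2^j)$.

Let $j<J$, and consider a block of length $2^{j+1}$ starting at $r$. Its first
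half contributes nothing to $\Sigma_n^j-\Sigma_n^{j+1}$. Its second half, or an
initial segment of it, contributes $U-\E(U|\F_r)$, where $U$ is
$\F_{r+2^j}$-measurable and $|U|\le H(2^j)$. Thus, along the multiples of
$2^{j+1}$, the sequence $\Sigma_n^j-\Sigma_n^{j+1}$ is a martingale with
$2^{J-j-1}$ increments bounded by $2H(2^j)$. In between, it stays within
$2H(2^j)$ of its value at the preceding multiple. By the maximal form of Azuma's
inequality,
$$
\P\Big(\max_{n\le2^J}|\Sigma_n^j-\Sigma_n^{j+1}|>
6H(2^j)\sqrt{2^{J-j}\log J}\Big)\le2J^{-4}\,.
$$
Hence, outside an event of probability at most $2J^{-3}$, we have for all
$0\le i\le J$
$$
\max_{n\le2^J}|\Sigma_n|\le2^{J-i}H(2^i)
+6\sqrt{2^J\log J}\,\sum_{j<i}2^{-j/2}H(2^j)\,.
$$
By the Borel-Cantelli lemma this holds a.s.\ for all large $J$. Items $(ii)$ and
$(iii)$ follow by taking $i=J$. For $(i)$, divide by $2^J$, let $J\to\infty$ and
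then $i\to\infty$; none of the bounds depends on $x$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop-mart}}
Here constants may also depend on $K$.

\smallskip

\noindent{\bf Truncation.} Let $I_k:={\bf 1}_{\{\ell_k^p\le k\}}$ and
$\xi_k':=\xi_kI_k-\E(\xi_kI_k|\F_{k-1})$. For $q\ge1$,
\begin{align*}
\E|\xi_k-\xi_k'|&\le a_k:=2K\,\E\big(\ell_k(1-I_k)\big)\,,\\
\E\big(|\xi_k'|^q\,\big|\,\F_{k-1}\big)&\le b_{k,q}
:=(2K)^q\,\E\big(\ell_k^qI_k\big)\,.
\end{align*}
Since $\ell_1\in L^p$, Fubini's theorem gives
\begin{equation}\label{series}
\sum_{k\ge1}k^{-1/p}a_k<\infty\,,\qquad
\sum_{k\ge1}k^{-q/p}\,b_{k,q}<\infty\quad\text{for } q>p\,.
\end{equation}
By Kronecker's lemma, $\sum_{k\le n}|\xi_k-\xi_k'|=o(n^{1/p})$ a.s. We shall use
three times the standard fact that martingale differences $d_k$ with
$\sum_kk^{-2\alpha}\E(d_k^2)<\infty$, $\alpha>0$, satisfy
$\sum_{k\le n}d_k=o(n^\alpha)$ a.s. When $p<2$, it applies to $d_k=\xi_k'$ with
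$\alpha=1/p$, by \eqref{series} with $q=2$. This proves $(i)$.

Assume now that $2\le p\le4$, and let $v_k':=\E(\xi_k'^2|\F_{k-1})$. As
$\E(\xi_k|\F_{k-1})=0$,
$$
0\le\E(\xi_k^2|\F_{k-1})-v_k'\le2\,\E\big(\xi_k^2(1-I_k)\,|\,\F_{k-1}\big)
\le2K^2k^{2/p-1}\,\E\big(\ell_k^p(1-I_k)\big)\,.
$$
So $|V_n-\sum_{k\le n}v_k'|$ is bounded by a deterministic sequence of order
$o(n^{2/p})$, which depends only on $K$, $\mu$ and $p$.

\smallskip

\noindent{\bf Embedding.} Recall Skorokhod's theorem \cite[Appendix I]{HH}. Let
$\pi$ be a centered law on $\R$ with finite variance. One can draw an interval
containing $0$, measurably in $\pi$ and independently of a Brownian motion $W$,
so that its exit time $\tau$ satisfies
$$
W(\tau)\sim\pi\,,\qquad\E(\tau)=\int z^2\,\pi(dz)\,,\qquad
\E(\tau^r)\le C_r\int|z|^{2r}\pi(dz)\quad(r\ge1)\,.
$$
We construct $(T_k,Y_k)$ by induction from $W$ and independent auxiliary
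variables, starting with $T_0=0$. Let $\G_{k-1}$ be generated by $W$ up to time
$T_{k-1}$ and by all that was drawn in the first $k-1$ steps. At step $k$, embed
the conditional law of $\xi_k'$ given $(Y_1,\dots,Y_{k-1})$ in the Brownian
motion $W(T_{k-1}+\cdot)-W(T_{k-1})$, which is independent of $\G_{k-1}$. Call
$\tau_k$ the exit time, and put $T_k:=T_{k-1}+\tau_k$. Then draw $Y_k$ from its
conditional law given $(Y_1,\dots,Y_{k-1},\xi_k')$, the last variable being
assigned the value $W(T_k)-W(T_{k-1})$. Both conditional laws are those of the
original model.

Given $\G_{k-1}$, the matrix $Y_k$ has law $\mu$, so $(Y_k)$ is iid with law
$\mu$. Moreover $W(T_n)=\xi_1'+\dots+\xi_n'$, whence $M_n-W(T_n)=o(n^{1/p})$
a.s. The variables $\zeta_k:=\tau_k-v_k'$ are $(\G_k)$-martingale differences,
with
$$
\E(\zeta_k^2|\G_{k-1})\le C\,b_{k,4}\,,\qquad\E(\zeta_k^4)\le C\,b_{k,8}\,.
$$
It remains to bound $L_n:=\zeta_1+\dots+\zeta_n=T_n-\sum_{k\le n}v_k'$.

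\smallskip

\noindent{\bf The case $p<4$.} By \eqref{series} with $q=4$, we have
$L_n=o(n^{2/p})$ a.s. If $p=2$, Doob's inequality, \eqref{series} and
Kronecker's lemma also give
$$
\E\Big(\max_{k\le n}L_k^2\Big)\le C\sum_{k\le n}b_{k,4}=o(n^2)\,,\qquad
\E\Big(\max_{k\le n}|M_k-W(T_k)|\Big)\le\sum_{k\le n}a_k=o(\sqrt n)\,,
$$
and these bounds depend only on $K$ and $\mu$.

\smallskip

\noindent{\bf The case $p=4$.} Now $b_{k,4}$ is bounded, and \eqref{series} with
$q=8$ shows that $\sum_{k\le n}(\zeta_k^2-\E(\zeta_k^2|\G_{k-1}))=o(n)$ a.s.
Therefore
$$
Q_n:=\sum_{k=1}^n\big(\zeta_k^2+\E(\zeta_k^2|\G_{k-1})\big)=O(n)
\quad\text{a.s.}
$$
Since ${\rm e}^{z-z^2/2}\le1+z+z^2/2$ for all real $z$, the sequence
$\exp(\theta L_n-\theta^2Q_n/2)$ is a supermartingale for every $\theta\in\R$,
as observed by Bercu and Touati \cite{BT}. It ever exceeds $J^2$ with
probability at most $J^{-2}$. Take $\theta=\pm\sqrt{2^{-J}\log J}$ and apply the
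Borel-Cantelli lemma. Almost surely, for $J$ large,
$$
\max_{n\le2^J}|L_n|\le\big(2+2^{-J-1}Q_{2^J}\big)\sqrt{2^J\log J}\,.
$$
Thus $L_n=O(\sqrt{n\log\log n})$ a.s. \hfill$\square$

\section{Extension to the matrix norm}\label{Sec:ext}

As in \cite{CDJ}, the limit theorems pass to $\log\|A_n\|$. If
$e_1,\dots,e_d\in X$ are the coordinate axes, then
$$
0\le\log\|A_n\|-\max_{1\le i\le d}S_{n,e_i}\le\tfrac12\log d\,.
$$
This extends item $(i)$. When $p\ge2$, it gives together with \eqref{coupling}
$$
\E\Big(\sup_{n\ge1}\big|\log\|A_n\|-S_{n,x}\big|\Big)
\le\tfrac12\log d+d\,\kappa(0)\,.
$$
Hence the functional CLT of item $(ii)$ and the approximations $(iii)$ and
$(iv)$ also hold for $\log\|A_n\|$.

\end{document}
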